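\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}

\def\PP{{\mathbb{P}}}
\def\Cc{{\mathcal{C}}}
\def\Oc{{\mathcal{O}}}
\def\Jc{{\mathcal{J}}}
\def\Ic{{\mathcal{I}}}
\def\Kc{{\mathcal{K}}}
\def\Hc{{\mathcal{H}}}
\def\Ec{{\mathcal{E}}}
\def\Zc{{\mathcal{Z}}}
\def\Bc{{\mathcal{B}}}
\def\Tc{{\mathcal{T}}}
\def\F{{\mathfrak{F}}}
\def\mm{{\mathfrak{m}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}

\title{Minors of matrix representations of curves and adjoint ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
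We determine the ideals of minors of the matrices of linear forms that represent a reduced projective curve, in any embedding dimension, genus and characteristic. If the matrix has $a$ rows and $k\geq1$, its minors of size $a-k$ span exactly the forms of degree $a-k$ with virtual multiplicity $m_P-k$ at every proper or infinitely near point $P$ of multiplicity $m_P>k$. These ideals are integrally closed and have linear resolutions. Restricting them to the curve gives the factorization of the singular factors of rational plane curves due to Bus\'e and D'Andrea, and its extension to curves in $\PP^r$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A parameterized curve can be encoded by a matrix of linear forms whose rank drops on the curve, and drops further at its singular points. Such matrices are a standard tool in Computer Aided Geometric Design, and it is natural to ask what their minors know about the singularities. This paper computes the ideals that these minors generate.

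We work over an algebraically closed field $K$ of any characteristic. Let $\Cc\subset\PP^r$, $r\geq2$, be a reduced curve, possibly reducible, and let $\phi:X\to\PP^r$ be its normalization. Choose a resolution of $\Cc$ by blow-ups of points (see \cite[Chapter 1]{Kol})
$$\pi:\ Y_N\xrightarrow{\sigma_N}\cdots\xrightarrow{\sigma_2}Y_1\xrightarrow{\sigma_1}Y_0=\PP^r,$$
and denote by
\begin{itemize}
\item $\Cc_i\subset Y_i$ the strict transform of $\Cc$, so that $\Cc_N$ is smooth,
\item $\phi_i:X\to Y_i$ the lift of $\phi$,
\item $P_i$ the center of $\sigma_i$, a singular point of $\Cc_{i-1}$,
\item $m_i$ the multiplicity of $\Cc_{i-1}$ at $P_i$, which is the length of $\phi_{i-1}^{-1}(P_i)$,
\item $E_i$ the total transform on $Y_N$ of the exceptional divisor of $\sigma_i$.
\end{itemize}
Write $c_+:=\max(c,0)$. The \emph{$k$-th adjoint ideal sheaf} of $\Cc$ is
$$\Jc_k:=\pi_*\Oc_{Y_N}\Big(-\sum_i(m_i-k)_+E_i\Big)\quad(k\geq1),\qquad
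\Jc_0:=\pi_*\,\Ic_{\Cc_N}\Big(-\sum_i m_iE_i\Big).$$
In classical language \cite{CA}, for $k\geq1$ the sections of $\Jc_k(l)$ are the forms of degree $l$ going through the points $P_i$ with virtual multiplicities $(m_i-k)_+$.

Suppose for a moment that $X=\PP^1$ and that $\phi=(f_0:\dots:f_r)$ is given by coprime forms of degree $n$ in $K[s,u]$. A basis of their syzygy module, called a $\mu$-basis, is a list of forms $p_1,\dots,p_r\in K[s,u][x_0,\dots,x_r]$ of bidegrees $(\mu_j,1)$, with $\mu_1\leq\dots\leq\mu_r$ and $\sum\mu_j=n$. Let $M_\nu(x_0,\dots,x_r)$ be the matrix, with $\nu+1$ rows, of the map
\begin{equation}\label{eq:Mnu}
(\alpha_1,\dots,\alpha_r)\mapsto\sum_j\alpha_jp_j,\qquad \alpha_j\in K[s,u]_{\nu-\mu_j}.
\end{equation}
For $r=2$ and $\nu=n-1$ it is the Sylvester matrix of the $\mu$-basis. The \emph{singular factors} $d_2,\dots,d_{\nu+1}$ are defined by asking that $\prod_{l>k}d_l^{\,l-k}$ be the greatest common divisor of the $(\nu+1-k)$-minors of $M_\nu(f_0,\dots,f_r)$, for $k=1,\dots,\nu$.

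For plane curves, Chen, Wang and Liu \cite{CWL} conjectured that $d_k$ collects the parameters of the proper and infinitely near points of multiplicity $k$. Bus\'e and D'Andrea \cite[Theorem 1.1]{BD} proved this in characteristic zero, with exact exponents, and Jia and Goldman \cite{JG} gave another proof. For space curves, the matrices $M_\nu$ with $\nu\geq\mu_r+\mu_{r-1}-1$ and their singular factors were studied by Bus\'e and Luu Ba \cite{BL}. Smith forms and resultants were applied to singularities of space curves, including infinitely near ones, in \cite{SC,SJG}. Other approaches through syzygies and projections are in \cite{CKPU,BGI}.

The singular factors record only the orders of vanishing of the minors along the branches of $\Cc$. We will describe the minors \emph{before} the substitution $x_j\mapsto f_j$, and we will not need $\Cc$ to be rational. By a \emph{matrix representation} of $\Cc$ we mean an $a\times b$ matrix $A$ of linear forms, $a\geq2$, fitting in an exact sequence
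\begin{equation}\label{eq:pres}
\Oc_{\PP^r}(-1)^b\xrightarrow{A}\Oc_{\PP^r}^a\to\phi_*L\to0
\end{equation}
for some line bundle $L$ on $X$. We say that $A$ has \emph{linear syzygies} if the sheaf $(\ker A)(2)$ is generated by its global sections. The matrices $M_\nu$ with $\nu\geq\max(1,\mu_r+\mu_{r-1}-1)$ are matrix representations (Proposition \ref{prop:Mnu}). Every curve has matrix representations with linear syzygies, because $\bigoplus_{l\geq0}H^0(L(l))$ has a linear resolution when $H^1(L(-1))=0$.

Let $I_j(A)\subset S:=K[x_0,\dots,x_r]$ be the ideal of $j$-minors of $A$, and let $\F_k$ denote the $k$-th Fitting ideal. Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be a matrix representation of $\Cc$ as in \eqref{eq:pres}.
\begin{itemize}
\item[\rm(i)] For all $k\geq0$ we have $\F_k(\phi_*L)=\Jc_k$, and every product of these sheaves is integrally closed. For $k\geq1$ we have $\Jc_k\cdot\Oc_{Y_N}=\Oc_{Y_N}(-\sum_i(m_i-k)_+E_i)$, and the subscheme defined by $\Jc_k$ has length
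$$\delta_k:=\sum_{i\,:\,m_i>k}\binom{m_i-k+r-1}{r}.$$
\item[\rm(ii)] For $k=1,\dots,a-1$,
\begin{equation}\label{eq:main}
I_{a-k}(A)=\bigoplus_{l\geq a-k}H^0\big(\PP^r,\Jc_k(l)\big).
\end{equation}
This ideal has a linear resolution and $\binom{a-k+r}{r}-\delta_k$ minimal generators.
\item[\rm(iii)] If $A$ has linear syzygies, then \eqref{eq:main} also holds for $k=0$, and $I_a(A)$ has a linear resolution.
\end{itemize}
\end{thm}

Part (ii) needs no hypothesis on $A$, on $L$ or on the singularities. The hypothesis in (iii) cannot be dropped (Example \ref{ex:counter}). It holds for $M_\nu$ when $\nu\geq n-1$, so the theorem describes all the ideals of minors of the Sylvester matrix considered in \cite{BD}. In Section \ref{s2} we deduce from it the main theorem of that paper, for rational curves in any $\PP^r$ and in any characteristic.

The schemes defined by the ideals $\F_k(\phi_*\Oc_X)$ are the multiple-point schemes of \cite{GP,MP,KLU}, where they are studied mainly for maps of codimension one. For $r=2$ and $k=1$, part (i) is the classical equality between the conductor and the adjoint ideal; see \cite{Bus09} for the relation between adjoint curves and subresultants of a $\mu$-basis. For $r=2$ and $k\geq2$, part (i) can also be obtained by combining this equality with Lemma \ref{lem:GP} and the work of Huneke and Swanson \cite{HS} on Fitting ideals of complete ideals. The value of $\delta_k$ is then the Hoskin--Deligne formula. That route relies on Zariski's theory, which is special to dimension two (see \cite{Lip} for higher dimensions). To our knowledge, part (i) for $r\geq3$ is new, and so are (ii) and (iii) in this generality.

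The induction on blow-ups goes back to \cite{BD}. We use two further known ideas: a lemma of Gruson and Peskine \cite{GP} that turns Fitting ideals into ideals of maximal minors, and the use of non-exact Eagon--Northcott complexes by Gruson, Lazarsfeld and Peskine \cite{GLP}. We apply the latter on the blow-up of a point as well as on $\PP^r$.

\subsection*{Organization of the paper.}
Section \ref{s2} contains these two tools and the first consequences of Theorem \ref{thm:main}. Section \ref{s3} describes the effect of one blow-up on the Fitting ideals. Parts (i) and (ii) are proved in Section \ref{s4}. Section \ref{s5} checks that the theorem applies to the matrices $M_\nu$, and Section \ref{s6} treats the maximal minors.

\section{Preliminary results and the singular factors of space curves}\label{s2}

If a module $M$ is presented by a matrix with $a$ rows, then $\F_k(M)$ is generated by the $(a-k)$-minors of this matrix. It is independent of the presentation, commutes with base change, and is the unit ideal for $k\geq a$ \cite[\S20.2]{Eis}. The first lemma is \cite[1.3]{GP}. We include a short proof.

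\begin{lem}\label{lem:GP}
Let $R$ be a commutative ring and let $B$ be an $R$-algebra generated as a module by $1,t,\dots,t^{m-1}$. Then, for all $k\geq0$,
$$\F_k(B)=\F_0\big(B/(R+Rt+\dots+Rt^{k-1})\big).$$
\end{lem}

\begin{proof}
We may assume $d:=m-k\geq1$. Choose a monic $f\in R[T]$ of degree $m$ with $f(t)=0$. Let $U$ be the kernel of $R[T]/(f)\to B$, and let $\tau:R[T]/(f)\to R$ be the coefficient of $T^{m-1}$. For $j\leq m$, the linear forms $h\mapsto\tau(T^ih)$, $0\leq i<j$, are obtained from the coefficients of $T^{m-1},\dots,T^{m-j}$ by a unitriangular transformation. So the left hand side is generated by the determinants
$$\det\big(\tau(T^{\alpha_i}h_j)\big)_{1\leq i,j\leq d},\qquad h_j\in U,\quad 0\leq\alpha_i<m,$$
and the right hand side by those with $\alpha_i=i-1$. In $\mathbb Z[T_1,\dots,T_d]$ we can write $\det(T_j^{\alpha_i})=\det(T_j^{i-1})\sum_\beta c_\beta T_1^{\beta_1}\cdots T_d^{\beta_d}$. Applying the linear map $T_1^{\gamma_1}\cdots T_d^{\gamma_d}\mapsto\prod_j\tau(T^{\gamma_j}h_j)$ gives
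$$\det\big(\tau(T^{\alpha_i}h_j)\big)=\sum_\beta c_\beta\det\big(\tau(T^{i-1}\cdot T^{\beta_j}h_j)\big).$$
Since $U$ is an ideal, $T^{\beta_j}h_j\in U$, and the lemma follows.
\end{proof}

Next, let $W$ be a noetherian scheme with a line bundle $\Oc(1)$ such that
\begin{equation}\label{eq:star}
H^j(W,\Oc(l))=0\quad\text{for all } j\geq1 \text{ and } l\geq-j.
\end{equation}
This holds for projective spaces. Let $G:\Oc(-1)^b\to\Oc^d$ be a map, and let $\Ic$ be the ideal sheaf of its $d$-minors, with zero locus $Z$. The Eagon--Northcott complex of $G$ \cite[\S A2.6]{Eis} has the form
$$\cdots\to\Ec_1\to\Ec_0\to\Ic\to0,\qquad \Ec_i={\textstyle\bigwedge^{d+i}}\big(\Oc(-1)^b\big)\otimes(\mathrm{Sym}^i\Oc^d)^\vee,$$
and is exact outside $Z$. Each $\Ec_i$ is a sum of copies of $\Oc(-d-i)$. The map $\Ec_0\to\Ic$ is given by the minors, and $\Ec_1\to\Ec_0$ by contraction with the rows of $G$. Let $\Hc$ be the homology at $\Ec_0$. The next lemma is a variant of the argument in \cite[\S1]{GLP}.

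\begin{lem}\label{lem:EN}
Assume that $H^j(W,-)$ vanishes for $j\geq2$ on all coherent sheaves supported on $Z$. Then:
\begin{itemize}
\item[\rm(a)] $H^j(\Ic(l))=0$ for $j\geq1$ and $l\geq d-j$.
\item[\rm(b)] If $H^1(\Hc(d))=0$, then the $d$-minors of $G$ span $H^0(\Ic(d))$ over $H^0(\Oc_W)$. This is the case if $Z$ is affine, for instance finite.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Bc_i\subset\Zc_i\subset\Ec_i$ be the boundaries and the cycles, and set $\Bc_{-1}=\Ic$. We claim that $H^j(\Bc_{i-1}(l))=0$ whenever $j\geq1$ and $j\geq d+i-l$. This is clear for large $i$, and we use descending induction. We have $H^j(\Ec_i(l))=0$ by \eqref{eq:star}. We also have $H^{j+1}(\Zc_i(l))=0$, because $H^{j+1}(\Bc_i(l))=0$ by induction and $\Zc_i/\Bc_i$ is supported on $Z$. The sequence $0\to\Zc_i\to\Ec_i\to\Bc_{i-1}\to0$ proves the claim.

The case $i=0$ is (a). The case $i=j=1$, $l=d$ gives $H^1(\Bc_0(d))=0$. If also $H^1(\Hc(d))=0$, then $H^1(\Zc_0(d))=0$, so $H^0(\Ec_0(d))\to H^0(\Ic(d))$ is onto.
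\end{proof}

On $\PP^r$, the lemma applies whenever $\dim Z\leq1$, and (a) says that $\Ic$ is $d$-regular. Recall that for a $d$-regular ideal sheaf $\Ic$, the ideal $\bigoplus_{l\geq d}H^0(\Ic(l))$ is generated in degree $d$ and has a linear resolution \cite[Chapter 4]{Eis05}.

\medskip
We now draw two consequences of Theorem \ref{thm:main}. If $X=\PP^1$, let $H_i\in K[s,u]$ be an equation of $\phi_N^*E_i=\phi_{i-1}^{-1}(P_i)$. It has degree $m_i$, and its order at a parameter value is the multiplicity at $P_i$ of the corresponding branch. Identities between binary forms are meant up to a nonzero constant.

\begin{cor}\label{cor:factors}
Let $\phi=(f_0:\dots:f_r)$ be a birational parameterization of $\Cc\subset\PP^r$, and let $A$ be a matrix representation of $\Cc$. For $k=1,\dots,a-1$, the greatest common divisor of the $(a-k)$-minors of $A(f_0,\dots,f_r)$ is $\prod_iH_i^{(m_i-k)_+}$. In particular, for $\nu\geq\max(1,\mu_r+\mu_{r-1}-1)$ the singular factors of $M_\nu$ are
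$$d_k=\prod_{i\,:\,m_i=k}H_i .$$
\end{cor}

\begin{proof}
These minors generate the ideal sheaf $\Jc_k\cdot\Oc_{\PP^1}$. By (i), it is the ideal of the divisor $\sum_i(m_i-k)_+\phi_N^*E_i$.
\end{proof}

We will see in Section \ref{s5} that $m_i\leq\mu_r$, so $d_k=1$ for $k>\mu_r$. For $r=2$, $\nu=n-1$ and $K=\mathbb C$, this is \cite[Theorem 1.1]{BD}.

\begin{cor}
Any product of ideals $I_{a-k}(A)$ with $1\leq k\leq a-1$ has a linear resolution and is integrally closed. In particular, the Rees algebra of each of these ideals is normal.
\end{cor}

\begin{proof}
By \cite[Theorem 2.5]{CH}, $\reg(IM)\leq\reg(I)+\reg(M)$ for every finitely generated graded $S$-module $M$ and every graded ideal $I$ with $\dim S/I\leq1$. Together with (ii), this shows that such a product $J$, generated in degree $d$ say, has regularity $d$. Hence $J=J^{\rm sat}\cap(x_0,\dots,x_r)^d$. The ideal $J^{\rm sat}$ is integrally closed by (i), and so is $(x_0,\dots,x_r)^d$.
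\end{proof}

\begin{exmp}
Let $\phi=(u^5:s^3u^2:s^4u:s^5)$. A $\mu$-basis is $sx_1-ux_2$, $sx_2-ux_3$, $s^3x_0-u^3x_1$, and
$$M_3=\begin{pmatrix}
x_1&0&0&x_2&0&0&x_0\\
-x_2&x_1&0&-x_3&x_2&0&0\\
0&-x_2&x_1&0&-x_3&x_2&0\\
0&0&-x_2&0&0&-x_3&-x_1
\end{pmatrix}.$$
The only singular point is $P=(1:0:0:0)$. It has multiplicity $3$ and is resolved by one blow-up, so $\delta_1=4$ and $\delta_2=1$. The $3$-minors therefore span the $16$-dimensional space of cubics singular at $P$, and the $2$-minors span the $9$-dimensional space of quadrics through $P$. The only nontrivial singular factor is $d_3=s^3$.
\end{exmp}

\section{The case of a single blow-up}\label{s3}

In this section $Y$ is a smooth variety of dimension $r$ and $\psi:X\to Y$ is a finite morphism. We write $\F_k(\psi):=\F_k(\psi_*\Oc_X)$. Fix $P\in\psi(X)$. Let $\sigma:Y'\to Y$ be the blow-up of $P$, with exceptional divisor $E$, and let $\psi':X\to Y'$ be the lift of $\psi$. Set
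$$R:=\Oc_{Y,P},\qquad B:=(\psi_*\Oc_X)_P,\qquad m:=\dim_KB/\mm B,$$
where $\mm$ is the maximal ideal of $R$. Since $\sigma$ is an isomorphism away from $P$, the statements below can be checked on $W:=Y'\times_Y\Spec R$. We put $\Oc_W(1):=\mm\Oc_W=\Oc_W(-E)$.

The localizations of $B$ at its finitely many maximal ideals are discrete valuation rings, and $K$ is infinite. So there are regular parameters $x,y_1,\dots,y_{r-1}$ of $R$ with $\mm B=xB$, and $x$ is a nonzerodivisor on $B$. The algebra $B/\mm B$ is a product of algebras $K[T]/(T^j)$, hence is generated by one element. By Nakayama's lemma there is $t\in B$ such that the entries of the row $g=(1,t,\dots,t^{m-1})$ generate the $R$-module $B$. Choose $m\times m$ matrices $T_i$ over $R$ with $(y_i/x)\,g=g\,T_i$, and set
\begin{equation}\label{eq:Theta}
\Theta:=\big(\,y_1\mathrm{Id}-xT_1\ \big|\ \cdots\ \big|\ y_{r-1}\mathrm{Id}-xT_{r-1}\,\big).
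\end{equation}
Its entries lie in $\mm$, so it also defines a map $\Theta':\Oc_W(-1)^{m(r-1)}\to\Oc_W^m$.

\begin{prop}\label{prop:blowup}
The matrix $\Theta$ presents $B$, and $\Theta'$ presents $\psi'_*\Oc_X$ on $W$. Consequently, for all $k\geq0$,
$$\F_k(\psi)\cdot\Oc_{Y'}=\F_k(\psi')\cdot\Oc_{Y'}\big(-(m-k)_+E\big).$$
\end{prop}

\begin{proof}
As $g\Theta=0$, there is a surjection $\coker\Theta\to B$. Modulo $x$ it becomes the isomorphism $K^m\to B/xB$. Since $x$ is a nonzerodivisor on $B$, its kernel $Q$ satisfies $Q=xQ$. Hence $Q=0$.

Put $z_i=y_i/x$. The map $\psi'$ sends $\Spec B$ into the chart $U=\Spec R[z_1,\dots,z_{r-1}]$ of $W$. On $U$ the blocks of $\Theta'$ are $z_i\mathrm{Id}-T_i$. The $R$-span of the basis vectors in $\coker\Theta'|_U$ is stable under the $z_i$, so it is the whole module. These vectors satisfy the relations $\Theta=x\Theta'$. We obtain surjections $B=\coker\Theta\to\coker\Theta'|_U\to B$ whose composite is the identity, so $\coker\Theta'|_U=B$. At a point of $W\setminus U$, some $y_i$ generates $\Oc_W(1)$ and $x/y_i$ vanishes. The $i$-th block of $\Theta'$ is then the invertible matrix $\mathrm{Id}-(x/y_i)T_i$, so $\coker\Theta'$ is zero there.

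Finally, $\Theta$ is locally the product of $\Theta'$ by an equation of $E$. Comparing the $(m-k)$-minors gives the formula for $k<m$. For $k\geq m$ both sides are the unit ideal on $W$.
\end{proof}

The next proposition shows that no information is lost in passing to $Y'$.

\begin{prop}\label{prop:contracted}
Let $k_1,\dots,k_q\geq0$, and set
$$\Ic=\prod_j\F_{k_j}(\psi),\qquad \Ic'=\prod_j\F_{k_j}(\psi'),\qquad d=\sum_j(m-k_j)_+,$$
so that $\Ic\cdot\Oc_{Y'}=\Ic'(-dE)$. Then $\sigma_*\big(\Ic'(-dE)\big)=\Ic$ and $R^1\sigma_*\big(\Ic'(-dE)\big)=0$.
\end{prop}

\begin{proof}
We first check \eqref{eq:star} for $W$. For $j\geq1$, Serre's theorem gives $H^j(\Oc_W(l))=0$ for large $l$. The sequences
$$0\to\Oc_W(l+1)\to\Oc_W(l)\to\Oc_{\PP^{r-1}}(l)\to0$$
extend this vanishing down to $l=-j$. Also $H^0(\Oc_W)=R$. This settles the case $d=0$. In general we may discard the factors with $k_j\geq m$, which are trivial on $\Spec R$ and on $W$.

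Let $G$ be the block diagonal matrix whose $j$-th block is $\Theta$ with its first $k_j$ rows deleted. This block presents $B/(R+\dots+Rt^{k_j-1})$. So $G$ has $d$ rows, and by Lemma \ref{lem:GP} its maximal minors generate $\Ic_P$. Since its entries lie in $\mm$, it defines a map $G':\Oc_W(-1)^{b'}\to\Oc_W^d$. The maximal minors of $G'$ are those of $G$ divided by the $d$-th power of an equation of $E$, so they generate $\Ic'$.

The zero locus of $\Ic'$ is closed in $W$ and lies in $\psi'(\Spec B)\subset U$, so it is affine. Thus coherent sheaves supported on it have no higher cohomology. Lemma \ref{lem:EN} shows that $H^1(W,\Ic'(d))=0$, and that $H^0(W,\Ic'(d))$ is generated over $R$ by the maximal minors of $G$.
\end{proof}

\begin{rem}
For $k<m$, the principal $(m-k)$-minors of the first block of $\Theta$ are congruent to $y_1^{m-k}$ modulo $x$. So $\F_k(\psi)$ has order exactly $m-k$ at $P$. By Proposition \ref{prop:blowup}, the single ideal $I_{a-1}(A)$ therefore determines all the points $P_i$, their multiplicities, and which are infinitely near to which. As noted in \cite[Example 2.1]{BD}, the multiplicity graph cannot always be read off the singular factors.
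\end{rem}

\section{Proof of the main theorem}\label{s4}

\subsection*{Proof of part (i).}
A line bundle on a semilocal scheme is trivial, so $\F_k(\phi_*L)=\F_k(\phi)$. Since $\phi_N$ is an isomorphism onto $\Cc_N$, we have $\F_0(\phi_N)=\Ic_{\Cc_N}$ and $\F_k(\phi_N)=\Oc_{Y_N}$ for $k\geq1$. Applying Proposition \ref{prop:blowup} $N$ times gives
\begin{equation}\label{eq:total}
\F_k(\phi)\cdot\Oc_{Y_N}=\F_k(\phi_N)\cdot\Oc_{Y_N}\Big(-\sum_i(m_i-k)_+E_i\Big).
\end{equation}

Let $\Ic=\prod_j\F_{k_j}(\phi)$. By Proposition \ref{prop:blowup} again, $\Ic\cdot\Oc_{Y_{i-1}}$ is the product of $\prod_j\F_{k_j}(\phi_{i-1})$ and an invertible ideal. Proposition \ref{prop:contracted} and the projection formula then give $\sigma_{i*}(\Ic\cdot\Oc_{Y_i})=\Ic\cdot\Oc_{Y_{i-1}}$ for each $i$. Hence
$$\Ic=\pi_*(\Ic\cdot\Oc_{Y_N}).$$
For a single factor, this and \eqref{eq:total} give $\F_k(\phi)=\Jc_k$. In general, $\Ic\cdot\Oc_{Y_N}$ is the product of an invertible ideal and a power of the ideal of the smooth curve $\Cc_N$. It is therefore integrally closed, and so is its contraction $\Ic$.

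It remains to compute the length for $k\geq1$. Put $d=(m_i-k)_+$, and let $E$ be the exceptional divisor of $\sigma_i$. We have $\sigma_{i*}\Oc(-dE)=\Ic_{P_i}^d$, where $\Ic_{P_i}$ is the ideal of the point $P_i$. By Proposition \ref{prop:contracted}, the direct image of
$$0\to\F_k(\phi_i)(-dE)\to\Oc(-dE)\to\big(\Oc/\F_k(\phi_i)\big)(-dE)\to0$$
is exact, and its first term is $\F_k(\phi_{i-1})$. So the colength of $\F_k(\phi_{i-1})$ exceeds that of $\F_k(\phi_i)$ by the colength $\binom{d+r-1}{r}$ of $\Ic_{P_i}^d$. Summing over $i$ gives $\delta_k$.\qed

\begin{rem}
Proposition \ref{prop:blowup} does not require birationality. If $\phi:\PP^1\to\Cc$ has degree $e>1$, then $\F_k(\phi_N)=\Oc_{Y_N}$ for $k\geq e$. So the formula for the greatest common divisor in Corollary \ref{cor:factors} remains true for $k\geq e$, with $m_i:=\deg H_i$.
\end{rem}

\subsection*{Proof of part (ii).}
Let $V=K^a$. Its elements give sections of $L$, and these sections generate $L$. For linearly independent vectors $w=(w_1,\dots,w_k)\in V^k$, let $A_w$ be the composite of $A$ with the projection to $(V/\langle w\rangle)\otimes\Oc$. This is a matrix of linear forms with $a-k$ rows, and its maximal minors are $K$-linear combinations of $(a-k)$-minors of $A$. They generate the ideal sheaf
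$$\Ic_w:=\F_0\big(\phi_*L/\langle w\rangle\big)\subset\Jc_k.$$

\begin{lem}\label{lem:generic}
For general $w\in V^k$, the sheaves $\Ic_w$ and $\Jc_k$ agree at every singular point of $\Cc$.
\end{lem}

\begin{proof}
There are finitely many singular points, so we may fix one, and use the notation of Section \ref{s3}. After trivializing $L$, the matrix $A$ presents $B$ over $R$. For $w\in(R^a)^k$, the ideal $\F_0(B/\langle w\rangle)$ is generated by the $a$-minors of $(A\,|\,w)$. By Laplace expansion, each of these is a combination of minors of $A$ of size at least $a-k$, with coefficients that are polynomials in the entries of $w$. Such minors of $A$ lie in $\F_k(B)$.

By Nakayama's lemma, $\F_0(B/\langle w\rangle)=\F_k(B)$ if and only if the $a$-minors of $(A\,|\,w)$ span $\F_k(B)/\mm\F_k(B)$. This condition depends only on the class of $w$ in $(R^a/\mm R^a)^k=V^k$, and it is open there. By Lemma \ref{lem:GP}, it holds when $w$ lifts $(1,t,\dots,t^{k-1})$.
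\end{proof}

For general $w$, the section $w_1$ has finitely many zeros on $X$, so $\Ic_w$ has finite zero locus. By Lemma \ref{lem:EN}, $\Ic_w$ is $(a-k)$-regular and
\begin{equation}\label{eq:span}
H^0\big(\Ic_w(a-k)\big)\subset I_{a-k}(A).
\end{equation}
Since $\Jc_k/\Ic_w$ has finite length, $\Jc_k$ is also $(a-k)$-regular. In particular $H^1(\Jc_k(a-k))=0$, so $h^0(\Jc_k(a-k))=\binom{a-k+r}{r}-\delta_k$. The $(a-k)$-minors of $A$ lie in $H^0(\Jc_k(a-k))$ by (i). All that is left to show is that they span this space.

Suppose first that $k\geq2$. Two general elements of $V$ have no common zero on $X$, so $\phi_*L/\langle w\rangle$ vanishes away from the singular points of $\Cc$. By Lemma \ref{lem:generic}, $\Ic_w=\Jc_k$, and \eqref{eq:span} finishes the proof in this case.

For $k=1$ the zeros of $w$ cannot be avoided, and we will let $w$ vary. Let $\Delta$ be the divisor on $X$ with $\Jc_1\cdot\Oc_X=\Oc_X(-\Delta)$, and let $\rho:\Oc_{\PP^r}\to\phi_*\Oc_X$ be the restriction map.

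\begin{lem}\label{lem:image}
We have $\rho(\Jc_1)=\phi_*\Oc_X(-\Delta)$.
\end{lem}

\begin{proof}
This is clear away from the singular points. At a singular point $P$, we must show that $\rho(\F_1(B))$ is an ideal of $B$. Choose $m-1$ columns of the matrix $\Theta$ of \eqref{eq:Theta}, and let $c_0,\dots,c_{m-1}$ be their signed maximal minors. The rows $(\rho(c_0),\dots,\rho(c_{m-1}))$ and $(1,t,\dots,t^{m-1})$ both annihilate these columns.

The ring $B$ is a finite product of domains. Over the fraction field of each factor, either all the $\rho(c_i)$ vanish, or the columns have rank $m-1$ and the two rows are proportional. In both cases $\rho(c_i)=t^i\rho(c_0)$. Hence the $R$-module generated by the $\rho(c_i)$ is $B\rho(c_0)$. Summing over all choices of columns proves the lemma.
\end{proof}

Let $w\in V$ be general. Its divisor of zeros $\Gamma_w$ lies over the smooth locus of $\Cc$, and there $\Ic_w$ is the ideal of $\Gamma_w$. Put $\Kc:=\Jc_1\cap\Ic_\Cc$. Lemmas \ref{lem:generic} and \ref{lem:image} give exact sequences
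\begin{gather}
0\to\Kc\to\Jc_1\xrightarrow{\rho}\phi_*\Oc_X(-\Delta)\to0,\notag\\
0\to\Kc\to\Ic_w\xrightarrow{\rho}\phi_*\Oc_X(-\Delta-\Gamma_w)\to0.\label{eq:seq}
\end{gather}
The sheaf $\Jc_0$ is $a$-regular, by Lemma \ref{lem:EN}(a) applied to $A$. It is contained in $\Kc$ with quotient of finite length. Therefore
\begin{equation}\label{eq:K}
H^1(\Kc(a-1))=H^2(\Kc(a-2))=0.
\end{equation}
We also know that $H^1(\Ic_w(a-2))=0$. So \eqref{eq:seq} yields
\begin{equation}\label{eq:vanish}
H^1\big(X,\ \phi^*\Oc(a-2)\otimes\Oc_X(-\Delta-\Gamma_w)\big)=0.
\end{equation}
Set $\Lambda:=\phi^*\Oc(a-1)\otimes\Oc_X(-\Delta)\otimes L^{-1}$, so that \eqref{eq:vanish} reads $H^1(\Lambda(-1))=0$.

Let $\mathcal N$ be the kernel of the surjection $V\otimes\Lambda\to L\otimes\Lambda$. The matrix $A$ induces a map $\Lambda(-1)^b\to\mathcal N$, which is onto over the smooth locus of $\Cc$. As $X$ is a curve, it follows that $H^1(\mathcal N)=0$. Hence the multiplication map
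$$V\otimes H^0(\Lambda)\to H^0(L\otimes\Lambda)=H^0\big(\phi^*\Oc(a-1)\otimes\Oc_X(-\Delta)\big)$$
is onto.

Now choose a basis $w_1,\dots,w_a$ of $V$ made of general vectors, and let $F\in H^0(\Jc_1(a-1))$. We can write $\rho(F)=\sum_jw_jh_j$ with $h_j\in H^0(\Lambda)$. The section $w_jh_j$ vanishes on $\Gamma_{w_j}$. By \eqref{eq:seq} and \eqref{eq:K}, it equals $\rho(F_j)$ for some $F_j\in H^0(\Ic_{w_j}(a-1))$. Then
$$F-\sum_jF_j\in H^0(\Kc(a-1))\subset H^0(\Ic_{w_1}(a-1)).$$
By \eqref{eq:span}, $F\in I_{a-1}(A)$. This proves part (ii).\qed

\section{Matrices built from $\mu$-bases}\label{s5}

We check here that Theorem \ref{thm:main} applies to the matrices \eqref{eq:Mnu}. The first assertion below is the sheaf-theoretic form of the representation in \cite{BL}. When $r=2$ we set $\mu_0:=0$.

\begin{prop}\label{prop:Mnu}
Let $\nu\geq1$. If $\nu\geq\mu_r+\mu_{r-1}-1$, then $M_\nu$ is a matrix representation of $\Cc$, with $L=\Oc_{\PP^1}(\nu)$. If $\nu\geq\mu_r+\mu_{r-1}+\mu_{r-2}-1$, and in particular if $\nu\geq n-1$, then $M_\nu$ has linear syzygies.
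\end{prop}

\begin{proof}
The $\mu$-basis gives an exact sequence of vector bundles on $\PP^1$,
$$0\to\bigoplus_j\Oc(-\mu_j)\to\Oc^{r+1}\to\Oc(n)\to0.$$
So $p_1,\dots,p_r$ define the graph of $\phi$ as a subscheme of $\PP^1\times\PP^r$. The graph has codimension $r$, so their Koszul complex is a resolution of its structure sheaf. After twisting by $\Oc(\nu,0)$, the terms of this complex are
$$\Ec_i=\bigoplus_{j_1<\dots<j_i}\Oc(\nu-\mu_{j_1}-\dots-\mu_{j_i},\,-i).$$
Let $\mathrm{pr}$ be the projection to $\PP^r$. Let $\Zc_i$ be the image of $\Ec_{i+1}\to\Ec_i$. Since $R^2\mathrm{pr}_*=0$, the vanishing of $R^1\mathrm{pr}_*\Ec_{i+1}$ implies that of $R^1\mathrm{pr}_*\Zc_i$.

Under the first hypothesis, $R^1\mathrm{pr}_*$ vanishes on $\Ec_1$ and $\Ec_2$, hence on $\Zc_0$ and $\Zc_1$. So $\mathrm{pr}_*\Ec_1\to\mathrm{pr}_*\Ec_0\to\phi_*\Oc(\nu)\to0$ is exact, and its first map is $M_\nu$. Under the second hypothesis it also vanishes on $\Ec_3$, hence on $\Zc_2$. So $\mathrm{pr}_*\Ec_2$, which is a sum of copies of $\Oc(-2)$, maps onto $\mathrm{pr}_*\Zc_1=\ker M_\nu$.
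\end{proof}

The proof also shows that the fiber of $\phi$ over a point of $\PP^r$ is defined by binary forms of degree at most $\mu_r$, not all zero. Since multiplicities do not increase under blow-up, $m_i\leq\mu_r$ for all $i$.

\section{On the maximal minors}\label{s6}

We end with the case $k=0$, where the minors are equations of $\Cc$. The sheaf $\Jc_0$ now has a zero locus of dimension one, so the vanishing required in Lemma \ref{lem:EN}(b) is no longer automatic.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
Let $\Hc$ be the homology sheaf of Lemma \ref{lem:EN} for $G=A$. It is supported on $\Cc$. By that lemma, it suffices to prove that $H^1(\Hc(a))=0$.

We first compute $\Hc$ at a smooth point $P$ of $\Cc$. Let $R$ be the local ring of $\PP^r$ at $P$, and let $I=(y_1,\dots,y_{r-1})$ be the ideal of $\Cc$ in $R$. Since $A$ presents $R/I$, there are bases $\varepsilon_1,\dots,\varepsilon_a$ of $R^a$ and
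$$e_1,\dots,e_{a-1},\quad e'_1,\dots,e'_{r-1},\quad e''_1,\dots,e''_q$$
of $R^b$ such that $Ae_j=\varepsilon_j$, $Ae'_i=y_i\varepsilon_a$ and $Ae''_l=0$. Put $e=e_1\wedge\dots\wedge e_{a-1}$.

Contraction with the first $a-1$ rows of $A$ shows that every basis element of $\bigwedge^aR^b$ that omits some $e_j$ is a boundary. The remaining basis elements are the $e\wedge e'_i$, which map to $y_i$, and the $e\wedge e''_l$, which map to $0$. Modulo the previous boundaries, contraction with the last row produces the Koszul relations among the $e\wedge e'_i$ and the elements $y_i\,e\wedge e''_l$. As $y_1,\dots,y_{r-1}$ is a regular sequence, $\Hc_P$ is the free $R/I$-module on the classes of the $e\wedge e''_l$.

The kernel of $A$ contains the $e''_l$, and lies in the span of the $e'_i$ and the $e''_l$. For $\omega\in\bigwedge^{a-1}R^b$ and $\xi\in\ker A$, the element $\omega\wedge\xi$ is a cycle, and we conclude that:
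\begin{itemize}
\item[(1)] the classes $[\omega\wedge\xi]$ generate $\Hc_P$;
\item[(2)] $[\omega\wedge\xi]=0$ if the coefficient of $e$ in $\omega$ lies in $I$.
\end{itemize}

Now fix a general $w\in V$. By \eqref{eq:seq}, the maximal minors of $A_w$ followed by $\rho$ give a surjection
$$\theta:\ {\textstyle\bigwedge^{a-1}}\big(\Oc(-1)^b\big)\to\Tc:=\phi_*\Oc_X(-\Delta-\Gamma_w).$$
At $P$, the matrix $A$ kills the $e'_i$ and the $e''_l$ modulo $I$. So $\theta(\omega)$ is $\theta(e)$ times the coefficient of $e$ in $\omega$. Since $\theta(e)$ generates the nonzero ideal $\Tc_P$ of the domain $R/I$, the kernel of $\theta$ at $P$ consists exactly of the elements $\omega$ in (2).

Let $\overline\Hc$ be the quotient of $\Hc$ by its largest subsheaf of finite support. Each section $\xi$ of $(\ker A)(2)$ defines a map
$${\textstyle\bigwedge^{a-1}}\big(\Oc(-1)^b\big)\otimes\Oc(-2)\to\overline\Hc,\qquad\omega\mapsto[\omega\wedge\xi].$$
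By (2), this map kills $(\ker\theta)(-2)$ outside the singular points of $\Cc$. It therefore kills it everywhere, because $\overline\Hc$ has no nonzero subsheaf of finite support. So it factors through $\Tc(-2)$.

The sections $\xi$ generate $(\ker A)(2)$ by hypothesis. By (1), we obtain a map from a finite sum of copies of $\Tc(a-2)$ to $\overline\Hc(a)$ whose cokernel has finite support. We have $H^1(\Tc(a-2))=0$ by \eqref{eq:vanish}, and all these sheaves are supported on a curve. Hence $H^1(\Hc(a))=H^1(\overline\Hc(a))=0$.
\end{proof}

\begin{exmp}\label{ex:counter}
Part (iii) is false for arbitrary matrix representations. In $\PP^3$, take
$$A=\begin{pmatrix}x_0&0&x_2&x_3\\ x_1&x_2&x_3&0\end{pmatrix}.$$
Where $x_0\neq0$ or $x_1\neq0$, elimination with the first column shows that $\coker A$ is locally isomorphic to $\Oc/(x_2,x_3)$. Where $x_0=x_1=0$, one of the minors $-x_2^2$ and $-x_3^2$ is nonzero. So $A$ is a matrix representation of the line $\Cc=\{x_2=x_3=0\}$, and $\Jc_0=\Ic_\Cc$. However, $A$ has only six maximal minors, while $h^0(\Ic_\Cc(2))=7$.
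\end{exmp}

\begin{rem}
For the matrices $M_\nu$ with $\nu\geq\mu_r+\mu_{r-1}-1$, one case is not decided by Theorem \ref{thm:main}: whether \eqref{eq:main} holds for $k=0$ when $\nu<\mu_r+\mu_{r-1}+\mu_{r-2}-1$. This case does not occur for plane curves, and it has no bearing on the singular factors.
\end{rem}

\end{document}
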